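\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rd}{\R^d}
\newcommand{\rdd}{{\R^{2d}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We determine how the spectral edges of a Weyl pseudodifferential operator depend on a dilation of its symbol, or equivalently on Planck's constant $h$. The extreme spectral values move with speed at most $1/8\pi$ times the norm of the quantized Laplacian of the symbol. For the edges of a gap of length $L$ there is a second explicit term of order $1/L$. These bounds hold for all $h>0$ and in all dimensions, they require no symbol class, and both constants are optimal.

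We also prove a converse. On a compact range of $h$, the maxima of the spectra of symbols in the weighted Sj\"ostrand class $M^{\infty,1}_{0,s}$ are exactly the continuous functions if $s=0$, the Besov functions $B^{s/2}_{\infty,1}$ if $0<s<2$, and the Lipschitz functions if $s\geq2$. As an application we find the optimal H\"older exponent for the frame bounds of dilated Gabor systems.
\end{abstract}

\title[The exact regularity of spectral edges]{The Exact Regularity of Spectral Edges of Dilated Pseudodifferential Operators and Gabor Frame Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A dilation of the symbol is a singular perturbation of a pseudodifferential operator: as a rule, the operator is not a norm-continuous function of the dilation factor. The spectrum behaves much better, and the spectral edges, that is, the endpoints of the spectral gaps, behave best of all. The aim of this paper is to determine their regularity exactly.

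For $G\in\cS'(\rdd)$ and $h>0$ let
\[
\Op_h(G)f(y)=\int_{\rdd}G\Big(\frac{x+y}{2},h\xi\Big)e^{2\pi i(y-x)\cdot\xi}f(x)\,dx\,d\xi,\qquad f\in\cS(\rd).
\]
Write $D_aG(z)=G(az)$. A dilation of $L^2(\rd)$ conjugates $\Op_h(G)$ to $\Op_1(D_{\sqrt h}G)$, the usual Weyl transform of the dilated symbol. We allow the symbol to depend on the parameter too, and study the self-adjoint operators
\[
T_h=\Op_h(G_h),\qquad G_h\text{ real}.
\]
With $h=1+\delta$, these are the families considered in \cite{GRS1}. We denote the maximum and the minimum of the spectrum $\sigma(T)$ by $\sigma_+(T)$ and $\sigma_-(T)$.

Bellissard \cite{Bel} proved that the spectral edges are Lipschitz continuous when the symbols are smooth and periodic. Beckus and Bellissard \cite{BB} showed that the Lipschitz constant for a gap of length $L$ is $O(1/L)$. Gr\"ochenig, Romero and Speckbacher \cite{GRS1} removed the periodicity. Their main theorem states that, for $|h_1-1|,|h_2-1|<\delta_0<1$,
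\begin{equation}\label{eq:GRS}
|\sigma_\pm(T_{h_1})-\sigma_\pm(T_{h_2})|\leq \frac{C_d\,|h_1-h_2|}{(1-\delta_0)^{d+1}}\sup_{|h-1|<\delta_0}\big(\|G_h\|_{M^{\infty,1}_{0,2}}+\|\partial_hG_h\|_{M^{\infty,1}}\big),
\end{equation}
where $M^{\infty,1}_{0,s}$ is the weighted Sj\"ostrand class (see Section~\ref{sec:mod}). In \cite{GRS2} the same authors obtained H\"older continuity of order $s/2$ for symbols in $M^{\infty,1}_{0,s}$, $0<s<2$. They also observed that smooth symbols need not have differentiable edges. Cornean and Purice \cite{CP} treated the deformations $G(x+F(\delta x),\xi)$ of symbols in the H\"ormander class $S^0_{0,0}$. Gerhold and Shalit \cite{GS} found an explicit Lipschitz constant for the norm of polynomials of degree one in the generators of the rotation algebra.

These results leave two questions open. What is the true Lipschitz constant, and which property of the symbol governs it? And which functions of $h$ actually occur as spectral edges?

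\subsection{Results}
Let $\|G\|_h\in[0,\infty]$ be the operator norm of $\Op_h(G)$ on $L^2(\rd)$, and let $\Delta$ be the Laplacian of $\rdd$. Intervals are always assumed to have nonempty interior. We call a family of real tempered distributions $(G_h)_{h\in J}$ on an interval $J\subset(0,\infty)$ \emph{admissible} if $h\mapsto G_h$ is weakly differentiable in $\cS'(\rdd)$, the operator $T_h$ is bounded for at least one $h$, and
\begin{equation}\label{eq:beta}
\beta(h):=\|\partial_hG_h\|_h+\frac1{8\pi}\|\Delta G_h\|_h
\end{equation}
is locally bounded on $J$. For bounded gaps we also need the squared norm of the quantized complex gradient,
\[
\Gamma_h(G):=\max_\pm\ \sup_{\|f\|_2=1}\ \sum_{j=1}^d\big\|\Op_h(\partial_{x_j}G\pm i\partial_{\xi_j}G)f\big\|_2^2 .
\]
Lemma~\ref{lem:gamma} shows that $\Gamma_h(G)\leq8\|G\|_h\|\Delta G\|_h$, so this quantity brings no further hypothesis. The first theorem answers the first question.

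\begin{theorem}\label{thm:main}
Let $(G_h)_{h\in J}$ be admissible. Then every $T_h$ is bounded, and the following hold.
\begin{itemize}
\item[(i)] For all $h_1<h_2$ in $J$,
\[
|\sigma_\pm(T_{h_1})-\sigma_\pm(T_{h_2})|\leq\int_{h_1}^{h_2}\Big(\|\partial_hG_h\|_h+\frac1{8\pi}\|\Delta G_h\|_h\Big)\,dh .
\]
\item[(ii)] Let $\lambda$ be a continuous function on an interval $J'\subset J$ such that each $\lambda(h)$ lies in a bounded gap $(E_-(h),E_+(h))$ of $\sigma(T_h)$, of length $L(h)$. Then $E_\pm$ are locally Lipschitz, and for almost every $h\in J'$
\begin{equation}\label{eq:gap}
|E_\pm'(h)|\leq\beta(h)+\frac1{4\pi}\,\frac{\Gamma_h(G_h)}{L(h)} .
\end{equation}
\item[(iii)] For every $d$ and $J$, the constant $1/8\pi$ in \textup{(i)} and the constant $1/4\pi$ in \textup{(ii)} are optimal, already for trigonometric polynomials that do not depend on $h$. The constant $1/4\pi$ remains optimal if $\beta(h)$ in \eqref{eq:gap} is multiplied by an arbitrary constant.
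\end{itemize}
\end{theorem}

For $h\leq2$ one has $\beta(h)\leq C_d(\|G_h\|_{M^{\infty,1}_{0,2}}+\|\partial_hG_h\|_{M^{\infty,1}})$. Thus (i) gives \eqref{eq:GRS} without the factor $(1-\delta_0)^{-(d+1)}$, uniformly down to the semiclassical limit. Likewise (ii) implies the gap estimate \cite[Theorem~1.2]{GRS1}, and it applies for as long as the gap stays open.

The hypothesis is also weaker than in \cite{GRS1}. Symbols in $M^{\infty,1}_{0,2}$ are bounded and of class $C^2$. Theorem~\ref{thm:main} applies to $u(x)+v(\xi)$ as soon as $u,v,\Delta u,\Delta v\in L^\infty(\rd)$. Since $\|G\|_h\leq h^{-d/2}\|G\|_2$, it also applies to the Sobolev space $H^2(\rdd)$, which contains unbounded functions when $d\geq2$.

For the second question we keep the symbol fixed and write
\[
E_G(h):=\sigma_+(\Op_h(G)).
\]
Let $J\subset(0,\infty)$ be a compact interval, and let $\omega_F$ be the modulus of continuity of $F:J\to\R$. We define spaces $X_s(J)$ of real continuous functions, and their norms, by
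\[
\begin{array}{lll}
X_0(J)=C(J),&\|F\|_\infty,&s=0,\\[1mm]
X_s(J)=B^{s/2}_{\infty,1}(J),\quad&\|F\|_\infty+\int_0^1\omega_F(t)\,t^{-1-s/2}\,dt,\quad&0<s<2,\\[1mm]
X_s(J)=\Lip(J),&\|F\|_\infty+\Lip(F),&s\geq2.
\end{array}
\]

\begin{theorem}\label{thm:exact}
For every $s\geq0$, every $d\geq1$ and every compact interval $J\subset(0,\infty)$,
\[
\big\{E_G|_J:\ G\in M^{\infty,1}_{0,s}(\rdd)\text{ real}\big\}=X_s(J),
\]
and, with constants that depend only on $d,s,J$,
\[
\|F\|_{X_s(J)}\asymp\inf\big\{\|G\|_{M^{\infty,1}_{0,s}}:\ G\text{ real},\ E_G|_J=F\big\}.
\]
Every real Lipschitz function on $J$ equals $E_G|_J$ for some real $G\in S^0_{0,0}$.
\end{theorem}

Replacing $G$ by $-G$ gives the same result for $\sigma_-$. For fixed symbols, the inclusion ``$\subset$'' sharpens the H\"older estimate of \cite{GRS2}, because $B^{s/2}_{\infty,1}$ is a proper subspace of $C^{s/2}$. The opposite inclusion shows that no further regularity property holds for the whole class. In particular, the weight $s=2$ in \eqref{eq:GRS} cannot be lowered. The saturation observed in \cite{GRS2} takes its strongest form: smooth symbols produce exactly the same edges as symbols in $M^{\infty,1}_{0,2}$.

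Unlike Theorem~\ref{thm:main}, the converse does not extend to $h=0$. By Proposition~\ref{prop:zero}, the function $F(h)=h$ on $(0,1]$ is not of the form $E_G$ with $G\in M^{\infty,1}_{0,2}$. We do not characterize the edges on intervals that reach $0$.

\subsection{Gabor frames}
Let $\rho(x,\xi)g(t)=e^{-\pi ix\cdot\xi}e^{2\pi i\xi\cdot t}g(t-x)$ and $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. For $\Lambda\subset\rdd$ let $\rel(\Lambda)$ be the largest number of points of $\Lambda$ in a translate of the unit cube. The optimal frame bounds of the Gabor system $\{\rho(\lambda)g\}_{\lambda\in\Lambda}$ are $\sigma_\pm(S_{g,\Lambda})$, where
\[
S_{g,\Lambda}f=\sum_{\lambda\in\Lambda}\langle f,\rho(\lambda)g\rangle\rho(\lambda)g .
\]
We measure windows by
\[
\|g\|_{(s)}:=\int_{\rdd}|\langle g,\rho(z)\varphi\rangle|(1+|z|)^s\,dz .
\]
This is at most the $M^1_s$-norm of \cite{GRS1,GRS2}, which carries the weight $(1+|x|)^s(1+|\xi|)^s$.

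\begin{theorem}\label{thm:gabor}
Let $\rel(\Lambda)<\infty$, $0<\alpha_0<1$, $\alpha,\alpha'\in[\alpha_0,1/\alpha_0]$ and $\|g\|_{(s)}<\infty$. There is $C=C(d,s,\alpha_0)$ with the following properties.
\begin{itemize}
\item[(i)] If $0<s\leq2$, then
\[
|\sigma_\pm(S_{g,\alpha\Lambda})-\sigma_\pm(S_{g,\alpha'\Lambda})|\leq C\rel(\Lambda)\,\|g\|_{(0)}\|g\|_{(s)}\,|\alpha-\alpha'|^{s/2}.
\]
\item[(ii)] If $0<s\leq1$, then
\[
|\sigma_\pm(S_{g,\alpha\Lambda})^{1/2}-\sigma_\pm(S_{g,\alpha'\Lambda})^{1/2}|\leq C\rel(\Lambda)^{1/2}\,\|g\|_{(s)}\,|\alpha-\alpha'|^{s/2}.
\]
\end{itemize}
In neither estimate can the exponent $s/2$ be increased.
\end{theorem}

For $0<s<1$, the exponent in \cite[Theorem~1.3]{GRS2} is $s/(8-6s)$, and its authors point out that the loss comes from their proof. Part (ii) is useful at the critical density. If $\Lambda$ has lower Beurling density $1$ and $\|g\|_{(0)}<\infty$, then $\sigma_-(S_{g,\Lambda})=0$ \cite{AFK,GOR}. Hence
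\[
\sigma_-(S_{g,\alpha\Lambda})\lesssim\rel(\Lambda)\,\|g\|_{(s)}^2\,(1-\alpha)^s,\qquad \alpha_0\leq\alpha<1,\quad 0<s\leq1 .
\]
The linear rate, which \cite{GRS1,GRS2} obtain for $s=2$, therefore holds already for $s=1$.

\subsection{Methods}
The proof of \eqref{eq:GRS} follows \cite{Bel}: it truncates the symbol, tensorizes, and reverses a heat flow. We keep Bellissard's idea of attaching a second system in a Gaussian state, but we run the heat flow only forward. This is possible whether $h$ increases or decreases, and no truncation is needed.

The underlying fact, Lemma~\ref{lem:compress}, is known in several forms. It is a case of Narcowich's theorem on convolutions of Wigner distributions \cite{Nar}. Gerhold and Shalit \cite[Theorem~3.2 and Corollary~3.3]{GS} use it for the generators of the rotation algebra, and their constant agrees with ours for the Harper operator. A similar Gaussian isometry appears in \cite{CP}. The additional step here is to differentiate along the flow and to estimate the derivative at the current value of Planck's constant. For the gaps we add the Gaussian Poincar\'e inequality, which replaces the polynomial calculus of \cite{BB,GRS1}.

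The examples for Theorem~\ref{thm:main}(iii) are Harper operators at integer and half-integer flux. Their corners and Dirac points are classical \cite{HS,RB}, and we derive the required asymptotics by elementary algebra.

The main construction is the converse in Theorem~\ref{thm:exact}. For each $h_0$ we build trigonometric polynomials whose quantizations commute at $h_0$ and have a common ground state there, and which detect $h\neq h_0$ on all dyadic scales. This gives an edge with a peak of prescribed sharpness at $h_0$. We then place a dense family of peaks in disjoint regions of phase space.

\medskip

Section~\ref{sec:tools} collects the tools. Theorems~\ref{thm:main} and \ref{thm:exact} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:gabor} in Section~\ref{sec:gabor}.

\section{Background and Tools}\label{sec:tools}

\subsection{Notation}
We write $(G,\psi)$ for the bilinear pairing of $\cS'$ and $\cS$. For operators, $|A|^2=A^*A$ and $\{A,B\}=AB+BA$. The unit vectors $\bu,\bv\in\Z^{2d}$ are defined by $\bu\cdot(x,\xi)=x_1$ and $\bv\cdot(x,\xi)=\xi_1$. The symplectic form is $[(p,q),(p',q')]=q\cdot p'-p\cdot q'$. For $t>0$ we set
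\[
\varphi_t(x)=(2/t)^{d/4}e^{-\pi|x|^2/t}\quad(x\in\rd),\qquad\gamma_t(z)=(2/t)^de^{-2\pi|z|^2/t}\quad(z\in\rdd).
\]
Then $\|\varphi_t\|_2=1$, and $\gamma_t$ is the heat kernel for $\partial_t\gamma_t=\frac1{8\pi}\Delta\gamma_t$. We often use that $|1-e^{2\pi i\vartheta}|\geq4\dist(\vartheta,\Z)$.

\subsection{Weyl operators}
The following facts are standard \cite{Fol,Gro}. For $f,g\in\cS(\rd)$ one has $\langle\Op_h(G)f,g\rangle=(G,\W_h(f,g))$, with the Wigner distribution
\begin{equation}\label{eq:wigner}
\W_h(f,g)(x,\xi)=\int_{\rd}f\Big(x+\frac{hs}2\Big)\overline{g\Big(x-\frac{hs}2\Big)}e^{-2\pi i\xi\cdot s}\,ds .
\end{equation}
For example, $\W_h(\varphi_h,\varphi_h)=\gamma_h$. If $A=\Op_h(G)$, then, as maps from $\cS$ to $\cS'$,
\begin{equation}\label{eq:comm}
\partial_jA-A\partial_j=\Op_h(\partial_{x_j}G),\qquad x_jA-Ax_j=\frac{ih}{2\pi}\Op_h(\partial_{\xi_j}G).
\end{equation}
Let $e_\zeta(z)=e^{2\pi i\zeta\cdot z}$ and $U_h(\zeta)=\Op_h(e_\zeta)$. A trigonometric polynomial is a finite linear combination of the $e_\zeta$, $\zeta\in\rdd$. For $\zeta=(p,q)$ and a bounded function $\theta$ of $x$ alone,
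\begin{equation}\label{eq:shift}
\Op_h(\theta e_\zeta)f(x)=\theta(x+hq/2)\,e^{2\pi ip\cdot(x+hq/2)}f(x+hq).
\end{equation}
In particular, $U_h(\zeta)$ is unitary and
\begin{equation}\label{eq:ccr}
U_h(\zeta)U_h(\zeta')=e^{\pi ih[\zeta,\zeta']}U_h(\zeta+\zeta')=e^{2\pi ih[\zeta,\zeta']}U_h(\zeta')U_h(\zeta).
\end{equation}
A translation of the symbol conjugates the operator by some $U_h(\zeta)$. Such conjugations multiply $U_h(n\bu)$ and $U_h(n\bv)$, $n\neq0$, by arbitrary independent phases. So whenever these two unitaries commute, their joint spectrum is the whole torus.

\subsection{Modulation spaces}\label{sec:mod}
Let $V_\Phi G(z,\eta)=(G,\overline{e_\eta\Phi(\cdot-z)})$ be the short-time Fourier transform on $\rdd$, and let $m_G(\eta)=\sup_z|V_{\varphi\otimes\varphi}G(z,\eta)|$. The weighted Sj\"ostrand class is defined by the norm
\[
\|G\|_{M^{\infty,1}_{0,s}}=\int_{\rdd}m_G(\eta)(1+|\eta|)^s\,d\eta ,
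\]
and $M^{\infty,1}=M^{\infty,1}_{0,0}$. Every nonzero window $\Phi\in\cS(\rdd)$ gives an equivalent norm. The space $M^{\infty,1}$ embeds in the bounded continuous functions, and a derivative of order $n$ maps $M^{\infty,1}_{0,n}$ boundedly to $M^{\infty,1}$. Sj\"ostrand's theorem \cite{Sjo} and the dilation estimate of \cite{ST} give
\begin{equation}\label{eq:sjo}
\|G\|_h\leq C_d\max\{1,h\}^d\,\|G\|_{M^{\infty,1}},\qquad h>0;
\end{equation}
see also \cite[Section~2]{GRS1}.

We use the truncation from \cite[Lemma~2.3]{GRS2}. For $t>0$ let
\[
\Omega_t=\{\eta\in\rdd:\ t(1+|\eta|)^2\leq1\}.
\]
Let $G^t$ be obtained by restricting the inversion formula for $V_{\varphi\otimes\varphi}G$ to $\rdd\times\Omega_t$. It is real if $G$ is real. The synthesis operator of the short-time Fourier transform maps each weighted mixed-norm space boundedly to the corresponding modulation space \cite[Proposition~11.3.2]{Gro}. Hence, for $r\geq0$,
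\begin{equation}\label{eq:split}
\|G^t\|_{M^{\infty,1}_{0,r}}\lesssim\int_{\Omega_t}m_G(\eta)(1+|\eta|)^r\,d\eta,\qquad
\|G-G^t\|_{M^{\infty,1}}\lesssim\int_{\Omega_t^c}m_G(\eta)\,d\eta .
\end{equation}
In the same way, the Schwartz function $g^t=\int_{\Omega_t}\langle g,\rho(z)\varphi\rangle\rho(z)\varphi\,dz$ satisfies
\begin{equation}\label{eq:splitg}
\|g^t\|_{(r)}\lesssim t^{(s-r)/2}\|g\|_{(s)}\quad(0\leq s\leq r),\qquad\|g-g^t\|_{(0)}\lesssim t^{s/2}\|g\|_{(s)} .
\end{equation}

\subsection{An uncertainty inequality for unitaries}
The next lemma is an elementary form of the familiar lower bound for the ground state energy of the Harper operator.

\begin{lemma}\label{lem:unc}
Let $U,V$ be unitaries with $UV=qVU$, and let $\kappa=|1-q|$. Then
\[
|1-U|^2+|1-V|^2\geq\frac{\kappa}{1+\kappa}\geq\frac\kappa3 .
\]
\end{lemma}

\begin{proof}
Let $A=1-U$, $B=1-V$, $\|f\|=1$ and $e=\|Af\|^2+\|Bf\|^2$. The operators $A,B$ are normal and $AB-BA=(q-1)VU$. Therefore
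\[
\kappa|\langle VUf,f\rangle|\leq2\|Af\|\|Bf\|\leq e .
\]
Also $\re\langle VUf,f\rangle=1-\frac12\|Uf-V^*f\|^2\geq1-e$. Hence $\kappa(1-e)\leq e$. The last inequality of the lemma holds because $\kappa\leq2$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Changing Planck's constant by the heat flow}
Let $h,k>0$ be distinct and $t=|k-h|$. On $\rd\times\rd$ consider the change of variables
\begin{equation}\label{eq:coord}
p=\frac hk\,x+y,\qquad r=\frac{k-h}k\,x-y .
\end{equation}
It preserves Lebesgue measure, and $x=p+r$. Hence
\[
\Theta_{h,k}f(x,y):=f(p)\,\varphi_t(r)
\]
defines an isometry $L^2(\rd)\to L^2(\rdd)$ that maps Schwartz functions to Schwartz functions. An operator $A\otimes I$ always acts in the variable $x$.

\begin{lemma}\label{lem:compress}
For $G\in\cS'(\rdd)$ and $f,g\in\cS(\rd)$,
\[
\big\langle(\Op_k(G)\otimes I)\Theta_{h,k}f,\Theta_{h,k}g\big\rangle=\big(G,\gamma_t*\W_h(f,g)\big).
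\]
\end{lemma}

\begin{proof}
The left side is the pairing of $G$ with $\int\W_k(\Theta_{h,k}f(\cdot,y),\Theta_{h,k}g(\cdot,y))\,dy$, where the integral converges in $\cS(\rdd)$. Insert \eqref{eq:wigner} and substitute $p$ for $y$. The value of the integral at $(x,\xi)$ becomes
\[
\iint f\Big(p+\frac{hs}2\Big)\overline{g\Big(p-\frac{hs}2\Big)}\ (2/t)^{d/2}e^{-2\pi|x-p|^2/t}\ e^{-\pi t|s|^2/2}\,e^{-2\pi i\xi\cdot s}\,ds\,dp .
\]
The Fourier transform of $e^{-\pi t|s|^2/2}$ is $(2/t)^{d/2}e^{-2\pi|\xi|^2/t}$, so this is $\gamma_t*\W_h(f,g)(x,\xi)$.
\end{proof}

For an admissible family, both terms of $\beta$ are suprema of countably many measurable functions, so $\beta$ is measurable. We put $B(h,k)=\big|\int_h^k\beta\big|$.

\begin{lemma}\label{lem:duhamel}
Let $(G_h)_{h\in J}$ be admissible. Then $\|T_h\|$ is finite and locally bounded on $J$, and for distinct $h,k\in J$
\[
\big\|\Theta_{h,k}^*(T_k\otimes I)\Theta_{h,k}-T_h\big\|\leq B(h,k).
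\]
\end{lemma}

\begin{proof}
Fix $h\in J$ and unit vectors $f,g\in\cS(\rd)$. Set $\psi_k=\gamma_{|k-h|}*\W_h(f,g)$ for $k\neq h$, and $\psi_h=\W_h(f,g)$. The curve $k\mapsto\psi_k$ is continuous in $\cS(\rdd)$. For $k\neq h$ it is differentiable, with derivative $\pm\frac1{8\pi}\Delta\psi_k$, where $\pm$ is the sign of $k-h$.

By the Banach--Steinhaus theorem, $u(k)=(G_k,\psi_k)$ is continuous and can be differentiated by the product rule for $k\neq h$. Lemma~\ref{lem:compress} gives
\begin{equation}\label{eq:uprime}
u'(k)=\Big\langle\Big(\Op_k\Big(\partial_kG_k\pm\frac1{8\pi}\Delta G_k\Big)\otimes I\Big)\Theta_{h,k}f,\Theta_{h,k}g\Big\rangle .
\end{equation}
Thus $|u'|\leq\beta$. Since $\beta$ is locally bounded, $u$ is locally Lipschitz, and $|u(k)-u(h)|\leq B(h,k)$. Moreover,
\[
u(h)=\langle T_hf,g\rangle,\qquad u(k)=\langle(T_k\otimes I)\Theta_{h,k}f,\Theta_{h,k}g\rangle .
\]
Choosing $k$ with $T_k$ bounded, we get $\|T_h\|\leq\|T_k\|+B(h,k)$ for all $h$. The stated estimate then follows for all $h,k$.
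\end{proof}

\subsection{The distance to the spectrum}
We abbreviate $\partial_j^\pm=\partial_{x_j}\pm i\partial_{\xi_j}$.

\begin{lemma}\label{lem:gamma}
If $\|G\|_h$ and $\|\Delta G\|_h$ are finite, then $\Gamma_h(G)\leq8\|G\|_h\|\Delta G\|_h$.
\end{lemma}

\begin{proof}
Fix a sign. The functions $\ell_j=\partial_j^\pm\gamma_t/\gamma_t=-\frac{4\pi}t(x_j\pm i\xi_j)$ are orthogonal in $L^2(\gamma_t\,dz)$ and have squared norm $8\pi/t$. If $\|F\|_h<\infty$, then
\[
\Op_h(\partial_j^\pm\gamma_t*F)f=\int\ell_j(z)\Op_h(F(\cdot-z))f\ \gamma_t(z)\,dz .
\]
All translates of $F$ have the same operator norm. Bessel's inequality for vector-valued functions therefore gives $\Gamma_h(\gamma_t*F)\leq\frac{8\pi}t\|F\|_h^2$. Apply this and the triangle inequality for $\Gamma_h^{1/2}$ to
\[
G=\gamma_t*G-\frac1{8\pi}\int_0^t\gamma_\tau*\Delta G\,d\tau .
\]
With $a=\sqrt{t/8\pi}$ we obtain $\Gamma_h(G)^{1/2}\leq a^{-1}\|G\|_h+2a\|\Delta G\|_h$. It remains to minimize over $a>0$.
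\end{proof}

\begin{lemma}\label{lem:dist}
Let $(G_h)_{h\in J}$ be admissible. For all $\mu\in\R$ and $h,k\in J$,
\[
\dist(\mu,\sigma(T_k))^2\leq\big(\dist(\mu,\sigma(T_h))+B(h,k)\big)^2+\frac{|k-h|}{4\pi}\,\Gamma_k(G_k).
\]
\end{lemma}

\begin{proof}
Let $t=|k-h|>0$ and $\Theta=\Theta_{h,k}$. In the coordinates $(p,r)$ of \eqref{eq:coord}, put $b_j=\partial_{r_j}+\frac{2\pi}tr_j$. Up to the factor $\sqrt{4\pi/t}$, these are the lowering operators of the Hermite basis $(\varphi_{t,n})_{n\in\mathbb N_0^d}$ with ground state $\varphi_t$. Suppose that $\Psi=\sum_n\psi_n(p)\varphi_{t,n}(r)$ and all the distributions $b_j\Psi$ belong to $L^2$. Since $\Theta\Theta^*$ projects onto the term $n=0$,
\begin{equation}\label{eq:poincare}
\|(I-\Theta\Theta^*)\Psi\|^2\leq\sum_n|n|\,\|\psi_n\|^2=\frac t{4\pi}\sum_j\|b_j\Psi\|^2 ,
\end{equation}
where $|n|=n_1+\dots+n_d$. In the coordinates $(x,y)$, with $\pm$ the sign of $k-h$,
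\[
b_j=\Big(\partial_{x_j}\pm\frac{2\pi}kx_j\Big)-\Big(\frac hk\partial_{y_j}+\frac{2\pi}ty_j\Big).
\]
Let $A=(T_k-\mu)\otimes I$ and let $f\in\cS(\rd)$ be a unit vector. The second bracket commutes with $A$, and $b_j\Theta f=0$. So \eqref{eq:comm} gives
\[
b_jA\Theta f=\big(\Op_k(\partial_j^\pm G_k)\otimes I\big)\Theta f .
\]
This belongs to $L^2$ by Lemma~\ref{lem:gamma}. By \eqref{eq:poincare} and Lemma~\ref{lem:duhamel},
\begin{align*}
\dist(\mu,\sigma(T_k))^2\leq\|A\Theta f\|^2&=\|\Theta^*A\Theta f\|^2+\|(I-\Theta\Theta^*)A\Theta f\|^2\\
&\leq\big(\|(T_h-\mu)f\|+B(h,k)\big)^2+\frac t{4\pi}\Gamma_k(G_k).
\end{align*}
Take the infimum over $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\textbf{Part (i).} Compression by an isometry does not increase $\sigma_+$ and does not decrease $\sigma_-$. So Lemma~\ref{lem:duhamel} gives
\[
\sigma_+(T_h)\leq\sigma_+(T_k)+B(h,k),\qquad\sigma_-(T_h)\geq\sigma_-(T_k)-B(h,k).
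\]
Exchanging $h$ and $k$ proves (i).

\smallskip\noindent
\textbf{Part (ii).} By Lemmas~\ref{lem:duhamel} and \ref{lem:gamma}, $\Gamma_h(G_h)$ is locally bounded. Lemma~\ref{lem:dist} then shows that $\sigma(T_h)$ is continuous in the Hausdorff metric. Since $\lambda$ is continuous, so are $E_\pm$.

Fix $h_0\in J'$ and a point $\mu$ of the gap at $h_0$ that is strictly closer to $E_+(h_0)$ than to $E_-(h_0)$. For $h$ near $h_0$ we have $\dist(\mu,\sigma(T_h))=E_+(h)-\mu$. Using Lemma~\ref{lem:dist} and $\sqrt{a^2+b}\leq a+b/(2a)$, we find for $h,k$ near $h_0$ that
\[
E_+(k)-E_+(h)\leq B(h,k)+\frac{|k-h|\,\Gamma_k(G_k)}{8\pi(E_+(h)-\mu)} .
\]
Hence $E_+$ is locally Lipschitz. Now let $h_0$ be an interior point at which $E_+$ is differentiable and which is a Lebesgue point of $\beta$. Take $k=h_0$ and let $h\to h_0$ from either side. This gives
\[
|E_+'(h_0)|\leq\beta(h_0)+\frac{\Gamma_{h_0}(G_{h_0})}{8\pi(E_+(h_0)-\mu)} .
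\]
Letting $\mu$ tend to the midpoint of the gap yields \eqref{eq:gap} for $E_+$. For $E_-$, replace $G_h$ by $-G_h$.

\smallskip\noindent
\textbf{Part (iii).} The operator $\Op_h(D_\nu G)$ is unitarily equivalent to $\Op_{\nu^2h}(G)$. Under this scaling $d/dh$, $\beta$ and $\Gamma$ are all multiplied by $\nu^2$. It is therefore enough to give examples near one value of $h$. Put
\[
U=U_h(\bu),\qquad V=U_h(\bv),\qquad X=\re U,\qquad Y=\re V .
\]

\emph{Step 1: the constant $1/8\pi$.} Let $G=\cos2\pi x_1+\cos2\pi\xi_1$. Then $\|\Delta G\|_h\leq8\pi^2$ and $T_h=2-\frac12(|1-U|^2+|1-V|^2)$. At $h=1$ the unitaries commute and their joint spectrum is the torus, so $\sigma_+(T_1)=2$. Lemma~\ref{lem:unc} with $\kappa=|1-e^{2\pi ih}|$ gives
\[
\sigma_+(T_1)-\sigma_+(T_h)\geq(\pi-o(1))|h-1|,\qquad h\to1 .
\]
So no constant below $1/8\pi$ is possible.

\emph{Step 2: a small gap.} Let $0<m<1/2$ and
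\[
G=\cos2\pi x_1+\cos2\pi\xi_1+m\cos2\pi x_1\cos2\pi\xi_1 .
\]
Then $T_h=X+Y+mZ$ with $Z=\frac14\sum_{\pm,\pm}U_h(\pm\bu\pm\bv)$. Let $h\leq1/2$ be close to $1/2$ and $c=\cos\pi h\geq0$. By \eqref{eq:ccr},
\begin{equation}\label{eq:anti}
\{X,Y\}=2cZ,\qquad\|\{X+Y,Z\}\|\leq4c .
\end{equation}
The same relation shows that $Z=cXY-i\sin(\pi h)\im U\im V$ and $\|\{U^{\pm1},V^{\pm1}\}\|\leq2c$. Therefore, with absolute constants,
\begin{equation}\label{eq:Zsq}
Z^2=(1-X^2)(1-Y^2)+O(c)=1-X^2-Y^2+XY^2X+O(c).
\end{equation}

At $h=1/2$ we have $c=0$. The operators $X^2,Y^2$ commute with $U,V,Z$, their joint spectrum is $[0,1]^2$, and
\[
T_{1/2}^2=X^2+Y^2+m^2(1-X^2)(1-Y^2)\geq m^2 .
\]
For $\eps>0$, the spectral subspace $\{X^2+Y^2\leq\eps^2\}$ is nonzero and reduces $U$ and $V$. On it, $\|T_{1/2}-mZ\|\leq2\eps$, $1-\eps^2\leq Z^2\leq1$, and $U^*ZU=-Z$. So $Z$ has spectrum close to both $1$ and $-1$ there. Letting $\eps\to0$ gives $\pm m\in\sigma(T_{1/2})$. Thus $(-m,m)$ is a gap. By Hausdorff continuity, the gap containing $0$ persists near $h=1/2$. Let $E=E_+(h)$ be its upper edge, so that $E\to m$ as $h\uparrow1/2$.

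\emph{Step 3: the speed of the edge.} Let $h<1/2$. Choose a state $\omega$ on the bounded operators with $\omega((T_h-E)^2)=0$. Then $\omega(AT_h)=\omega(T_hA)=E\omega(A)$ for all $A$. Put $e=\omega(X^2+Y^2)$. We have $4X^2=|1+U^2|^2$ and $4Y^2=|1+V^2|^2$. Apply Lemma~\ref{lem:unc} to $-U^2,-V^2$, for which $\kappa=|1-e^{8\pi ih}|=8c+o(c)$. This gives
\[
e\geq2c-o(c),\qquad h\uparrow1/2 .
\]
Applying $\omega$ to $\{T_h,Z\}$ and using \eqref{eq:anti}, we get $E\,\omega(Z)\geq m\,\omega(Z^2)-2c$. Next apply $\omega$ to
\[
T_h^2=X^2+Y^2+2cZ+m^2Z^2+m\{X+Y,Z\}.
\]
With $q=m^2+2cm/E=m^2+2c+o(c)$, this gives
\[
E^2\geq e+q\,\omega(Z^2)-4mc-o(c).
\]
By \eqref{eq:Zsq}, $\omega(Z^2)\geq1-e-Cc$. Hence, with an absolute constant $C'$,
\[
E^2\geq q+(1-q)e-Cqc-4mc-o(c)\geq m^2+(4-C'm)c-o(c).
\]
Since $c\sim\pi(\frac12-h)$, we conclude that
\[
\liminf_{h\uparrow1/2}\frac{E_+(h)-m}{1/2-h}\geq\frac{\pi(4-C'm)}{2m}.
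\]
On the other hand, $\beta\leq2\pi$, $\Gamma_h(G)\leq16\pi^2(1+m)^2$ and $L(h)\to2m$. A general bound $|E_+'|\leq c_1\beta+c_2\Gamma/L$ would therefore imply
\[
\pi(4-C'm)\leq4\pi c_1m+16\pi^2c_2(1+m)^2 .
\]
Letting $m\to0$ gives $c_2\geq1/4\pi$. \qed

\subsection{The modulus of continuity}
From here until the end of the proof of Theorem~\ref{thm:exact}, $J=[h_-,h_+]\subset(0,\infty)$ is fixed, and constants may depend on $d$ and $J$. The next lemma refines the approximation argument of \cite{GRS2}.

\begin{lemma}\label{lem:modulus}
If $G\in M^{\infty,1}(\rdd)$ is real, then on $J$
\[
\omega_{E_G}(t)\lesssim\int_{\rdd}m_G(\eta)\min\{1,t(1+|\eta|)^2\}\,d\eta .
\]
In particular, $E_G$ is continuous.
\end{lemma}

\begin{proof}
Let $|h-k|\leq t$. Theorem~\ref{thm:main}(i) for $G^t$ and \eqref{eq:sjo} give
\[
|E_G(h)-E_G(k)|\lesssim t\|G^t\|_{M^{\infty,1}_{0,2}}+\|G-G^t\|_{M^{\infty,1}} .
\]
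Now use \eqref{eq:split}. Continuity follows by dominated convergence.
\end{proof}

\subsection{Symbols that single out one value of Planck's constant}
Phase-space shifts along a lattice that commute at $h_0$ also commute at $2h_0$, and possibly at other values in $J$. We exclude these values by adding a Harper operator with small flux.

\begin{lemma}\label{lem:peak}
For every $h_0\in J$ there are real trigonometric polynomials $P_j=\sum_\zeta c_{j,\zeta}e_\zeta$, $j\geq0$, with the following properties.
\begin{itemize}
\item[(a)] $\Op_h(P_j)\geq\min\{1,4^j|h-h_0|\}$ for all $h\in J$.
\item[(b)] $0\in\sigma\big(\Op_{h_0}(\sum_ja_jP_j)\big)$ for every finite real sequence $(a_j)$.
\item[(c)] For every $N>0$ and $\eta\in\rdd$, with $C_N$ independent of $j$ and $h_0$,
\[
\sum_\zeta\frac{|c_{j,\zeta}|}{(1+|\eta-\zeta|)^{N+2d+1}}\leq C_N\Big(\frac1{(1+|\eta|)^N}+\frac{2^{-2dj}}{(1+2^{-j}|\eta|)^N}\Big).
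\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: construction.} Let $R=\max\{2,h_+/h_-\}$. Since $3\pi>8$, we can fix an integer $M\geq\max\{2R,13\}$ such that $\kappa_0=2\sin\frac{3\pi}{2M}$ satisfies $\kappa_0/(1+\kappa_0)\geq8/M$. Put $\nu=(Mh_0)^{-1/2}$ and $\tau=h/h_0\in[1/R,R]$, and let
\[
U=U_h(\nu\bu),\qquad V=U_h(\nu\bv),\qquad W_n=U_h(M\nu n)\quad(n\in\Z^{2d}).
\]
By \eqref{eq:ccr},
\begin{equation}\label{eq:rel}
\begin{aligned}
UV&=e^{-2\pi i\tau/M}VU,&\qquad W_nW_l&=e^{2\pi iM\tau[n,l]}W_lW_n,\\
W_nU&=e^{2\pi i\tau[n,\bu]}UW_n,&W_nV&=e^{2\pi i\tau[n,\bv]}VW_n .
\end{aligned}
\end{equation}
Let $H=|1-e_{\nu\bu}|^2+|1-e_{\nu\bv}|^2$, so that $\Op_h(H)=|1-U|^2+|1-V|^2$. Let $\mu=\sigma_-(\Op_{h_0}(H))$. Testing with $\varphi_{h_0}$ gives
\[
0\leq\mu\leq4(1-e^{-\pi/(2M)})\leq2\pi/M .
\]

At $h=h_0$, the operator $\Op_{h_0}(H)$ and the $W_n$ generate a commutative unital $C^*$-algebra, by \eqref{eq:rel}. Choose a character $\chi$ of this algebra with $\chi(\Op_{h_0}(H))=\mu$. Let $w_n=\chi(W_n)$, so that $|w_n|=1$. With $Q_j=\{n\in\Z^{2d}:|n|_\infty\leq2^j\}$, define
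\[
H_j=\frac1{\#Q_{j+1}}\sum_{n\in Q_{j+1}}|1-\overline{w_n}\,e_{M\nu n}|^2,\qquad\widetilde H=H-\mu+KH_0,\qquad P_j=K'(H_j+\widetilde H).
\]
The constants $K,K'$ will depend only on $d$ and $J$. Each $\Op_{h_0}(P_j)$ belongs to the algebra and is annihilated by $\chi$. This proves (b). Note also that $\Op_h(H_j)\geq0$ for all $h$.

\smallskip\noindent
\textbf{Step 2: the range $|\tau-1|\leq1/(2M)$.} Let $\vartheta=M(\tau-1)$ and $\kappa(n,l)=|1-e^{2\pi i\vartheta[n,l]}|$. Denote by $\bar\kappa$ the mean of $\kappa$ over $Q_{j+1}\times Q_{j+1}$. Apply Lemma~\ref{lem:unc} to $\overline{w_n}W_n$ and $\overline{w_l}W_l$ and average. This gives $\Op_h(H_j)\geq\bar\kappa/6$.

Let $n_0,l_0\in Q_j$. By bilinearity of the symplectic form,
\[
\kappa(n_0,l_0)\leq\kappa(n+n_0,l+l_0)+\kappa(n+n_0,l)+\kappa(n,l+l_0)+\kappa(n,l).
\]
Averaging over $n,l\in Q_j$ and using $\#Q_{j+1}\leq4^d\,\#Q_j$, we get $\kappa(n_0,l_0)\leq4\cdot16^d\,\bar\kappa$. Let $r\in\{0,\dots,2j\}$ be maximal with $2^r|\vartheta|\leq1/2$, and choose $n_0,l_0\in Q_j$ with $[n_0,l_0]=2^r$. Then $\kappa(n_0,l_0)\geq4\cdot2^r|\vartheta|\geq\min\{1,4^j|\vartheta|\}$. Thus, with $c_d=16^{-d}/24$,
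\begin{equation}\label{eq:near}
\Op_h(H_j)\geq c_d\min\{1,4^j|\tau-1|\}.
\end{equation}
Since $\|\Delta H\|_h\leq16\pi^2\nu^2$, Theorem~\ref{thm:main}(i) gives $\Op_h(H)\geq\mu-2\pi|\tau-1|/M$. By \eqref{eq:near} with $j=0$, we have $\Op_h(\widetilde H)\geq0$ in this range as soon as $K\geq2\pi/c_d$.

\smallskip\noindent
\textbf{Step 3: the range $|\tau-1|\geq1/(2M)$.} We claim that $\Op_h(\widetilde H)\geq1/M$ here. If $3/2\leq\tau\leq R$, then $|1-e^{2\pi i\tau/M}|\geq\kappa_0$. Lemma~\ref{lem:unc} gives $\Op_h(H)-\mu\geq(8-2\pi)/M\geq1/M$, which suffices.

If $\tau\leq3/2$, then $\dist(\tau,\Z)\geq1/(2M)$, and so $|1-e^{2\pi i\tau}|\geq2/M$. Let $W=\overline{w_{\bv}}W_{\bv}$. By \eqref{eq:rel}, $W^*UW=e^{-2\pi i\tau}U$. For a unit vector $f$ and $\eps=\|f-Wf\|$, it follows that
\[
\frac2M|\langle Uf,f\rangle|\leq|\langle UWf,Wf\rangle-\langle Uf,f\rangle|\leq2\eps .
\]
Therefore $\langle\Op_h(H)f,f\rangle\geq2-2M\eps\geq1-M^2\eps^2$. Also $\langle\Op_h(H_0)f,f\rangle\geq\eps^2/\#Q_1$. If $K\geq M^2\,\#Q_1$, we get $\Op_h(\widetilde H)\geq1-\mu\geq1/2$. This proves the claim.

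We fix $K$ satisfying both requirements. Since $|\tau-1|\geq|h-h_0|/h_+$, Steps 2 and 3 give (a) once $K'$ is large enough.

\smallskip\noindent
\textbf{Step 4: the coefficients.} The polynomial $\widetilde H+2$ has a bounded number of terms, with bounded frequencies and coefficients. It accounts for the first term in (c). The polynomial $H_j-2$ has coefficients $O(2^{-2dj})$ at the frequencies $\zeta=M\nu n$, $n\in Q_{j+1}$. The spacing $M\nu=\sqrt{M/h_0}$ is bounded above and below. So these frequencies satisfy
\[
1+2^{-j}|\eta|\lesssim1+|\eta-\zeta|,\qquad\sum_\zeta(1+|\eta-\zeta|)^{-2d-1}\lesssim1 .
\]
This gives the second term in (c).
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let $(a_j)_{j\geq0}$ be nonnegative and summable, and let $F:J\to\R$ satisfy
\begin{equation}\label{eq:aj}
|F(h)-F(k)|\leq\sum_{j\geq0}a_j\min\{1,4^j|h-k|\},\qquad h,k\in J .
\end{equation}
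Then there is a real symbol $G$ with $E_G=F$ on $J$ such that, for every $s\geq0$,
\[
\|G\|_{M^{\infty,1}_{0,s}}\leq C_{d,s,J}\Big(\|F\|_\infty+\sum_ja_j2^{js}\Big).
\]
\end{proposition}

\begin{proof}
The case $F=0$ is trivial. Otherwise we add the constant $2\|F\|_\infty$ to $F$ and subtract it from the symbol at the end. So we may assume that $\min F>0$. Choose a dense sequence $(h_n)$ in $J$ and numbers $0<\eps_n\leq\min F$ with $\eps_n\to0$.

\smallskip\noindent
\textbf{Step 1: one peak.} Let $P_j^{(n)}$ be the polynomials of Lemma~\ref{lem:peak} for the point $h_n$. Choose $j_n$ with $\sum_{j>j_n}a_j\leq\eps_n$, and set
\[
R_n=F(h_n)-2\eps_n-\sum_{j\leq j_n}a_jP_j^{(n)} .
\]
By (a), (b) and \eqref{eq:aj},
\[
E_{R_n}\leq F-\eps_n\ \text{ on }J,\qquad E_{R_n}(h_n)=F(h_n)-2\eps_n .
\]

\smallskip\noindent
\textbf{Step 2: localization.} Fix $\theta\in C_c^\infty(\rd)$ with $0\leq\theta\leq1$ and $\theta(0)=1$, and let $\theta_r(x)=\theta(x/r)$. Since $R_n$ is a trigonometric polynomial, \eqref{eq:shift} gives
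\[
\sup_{h\in J}\big\|\Op_h(\theta_r^2R_n)-\theta_r\Op_h(R_n)\theta_r\big\|\leq C_n/r .
\]
Moreover, $\theta_r\Op_h(R_n)\theta_r\leq F(h)-\eps_n$, and $\theta_r\to I$ strongly as $r\to\infty$. Hence we can choose $r_n\geq1$ so that $\widetilde R_n=\theta_{r_n}^2R_n$ satisfies
\begin{equation}\label{eq:pieces}
E_{\widetilde R_n}\leq F\ \text{ on }J,\qquad E_{\widetilde R_n}(h_n)\geq F(h_n)-3\eps_n .
\end{equation}
By \eqref{eq:shift} there is a ball $B_n\supset\operatorname{supp}\theta_{r_n}$ such that $\Op_h(\widetilde R_n)=1_{B_n}\Op_h(\widetilde R_n)1_{B_n}$ for all $h\in J$. Choose $y_n\in\rd$ so that the balls $B_n+y_n$ have mutual distances greater than $2$, and define
\[
G(x,\xi)=\sum_n\widetilde R_n(x-y_n,\xi).
\]
The summands are uniformly bounded and have disjoint supports, so the series converges in $\cS'$.

\smallskip\noindent
\textbf{Step 3: the norm of $G$.} Take a nonzero smooth window $\Phi$ supported in the unit ball of $\rdd$. Each translate of $\Phi$ meets at most one summand. Integration by parts gives
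\[
|V_\Phi(\theta_r^2e_\zeta)(z,\eta)|\leq C_N(1+|\eta-\zeta|)^{-N-2d-1},
\]
uniformly in $z$ and $r\geq1$. By Lemma~\ref{lem:peak}(c),
\[
\sup_z|V_\Phi G(z,\eta)|\lesssim\frac{\|F\|_\infty+\sum_ja_j}{(1+|\eta|)^N}+\sum_j\frac{a_j2^{-2dj}}{(1+2^{-j}|\eta|)^N} .
\]
Take $N>2d+s$ and integrate against $(1+|\eta|)^s$. This proves the norm estimate. In particular, $G\in M^{\infty,1}$.

\smallskip\noindent
\textbf{Step 4: the edge of $G$.} For $h\in J$, the operator $\Op_h(G)$ is the orthogonal sum of a zero operator and of translates of the $\Op_h(\widetilde R_n)$, restricted to the spaces $L^2(B_n+y_n)$. By \eqref{eq:pieces}, $E_G\leq F$ on $J$ and $E_G(h_n)\geq F(h_n)-3\eps_n$. The function $F$ is continuous by \eqref{eq:aj}, and $E_G$ is continuous by Lemma~\ref{lem:modulus}. Every tail of $(h_n)$ is dense in $J$, so $E_G=F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Let $G\in M^{\infty,1}_{0,s}$ be real. By \eqref{eq:sjo}, $|E_G|\lesssim\|G\|_{M^{\infty,1}}$ on $J$. For $s=0$ and $s\geq2$, Lemma~\ref{lem:modulus} directly gives $E_G\in X_s(J)$ and $\|E_G\|_{X_s(J)}\lesssim\|G\|_{M^{\infty,1}_{0,s}}$. For $0<s<2$, the same follows from that lemma, Fubini's theorem and
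\[
\int_0^\infty\min\{1,t(1+|\eta|)^2\}\,t^{-1-s/2}\,dt=C_s(1+|\eta|)^s .
\]

Conversely, let $F\in X_s(J)$. If $s\geq2$, take $a_0=\Lip(F)\max\{1,h_+-h_-\}$ and $a_j=0$ for $j\geq1$. Then \eqref{eq:aj} holds. The symbol from Proposition~\ref{prop:glue} satisfies the required bound and belongs to $M^{\infty,1}_{0,r}$ for every $r$. All its derivatives are therefore bounded, that is, $G\in S^0_{0,0}$.

If $0\leq s<2$, take
\[
a_0=2\|F\|_\infty,\qquad a_j=\omega_F(4^{1-j})-\omega_F(4^{-j})\quad(j\geq1).
\]
If $4^{-l}\leq|h-k|<4^{1-l}$ with $l\geq1$, the right side of \eqref{eq:aj} is at least $\sum_{j\geq l}a_j=\omega_F(4^{1-l})$. If $|h-k|\geq1$, it is at least $a_0$. So \eqref{eq:aj} holds. We have $\sum_ja_j\leq4\|F\|_\infty$, and for $0<s<2$
\[
\sum_{j\geq2}a_j2^{js}\leq\sum_{j\geq2}\omega_F(4^{1-j})2^{js}\lesssim\int_0^1\omega_F(t)\,t^{-1-s/2}\,dt .
\]
Proposition~\ref{prop:glue} provides $G$ with $E_G=F$ and $\|G\|_{M^{\infty,1}_{0,s}}\lesssim\|F\|_{X_s(J)}$. \qed

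\subsection{The semiclassical endpoint}
At $h=0$ there is an additional constraint. It comes from the Fefferman--Phong inequality in the form proved by Lerner and Morimoto \cite{LM}: if $a\geq0$ has fourth derivatives in $M^{\infty,1}$, then
\[
\Op_h(a)\geq-C_d\,h^2\max_{|\alpha|=4}\|\partial^\alpha a\|_{M^{\infty,1}},\qquad0<h\leq1 .
\]

\begin{proposition}\label{prop:zero}
If $G\in M^{\infty,1}_{0,2}(\rdd)$ is real, then $E_G(h)\to\sup G$ and $E_G(h)\leq\sup G+o(h)$ as $h\downarrow0$. In particular, $E_G(h)=h$ cannot hold on any interval $(0,h_+]$.
\end{proposition}

\begin{proof}
Let $G^h$ be the truncation of Section~\ref{sec:mod} with $t=h$. Apply the inequality above to $a=\sup G^h-G^h$. With \eqref{eq:sjo} and \eqref{eq:split} we get
\begin{align*}
E_G(h)-\sup G&\lesssim h^2\|G^h\|_{M^{\infty,1}_{0,4}}+\|G-G^h\|_{M^{\infty,1}}\\
&\lesssim\int m_G(\eta)\min\{1,h^2(1+|\eta|)^4\}\,d\eta .
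\end{align*}
The minimum is at most $h(1+|\eta|)^2$, and it is $o(h)$ for each $\eta$. By dominated convergence the integral is $o(h)$. On the other hand, testing with phase-space shifts of $\varphi_h$ gives $E_G(h)\geq\sup(\gamma_h*G)$, and this tends to $\sup G$.
\end{proof}

\section{Gabor Frames}\label{sec:gabor}

In this section constants may depend on $d$, $s$ and $\alpha_0$, and we write $\varrho=\rel(\Lambda)^{1/2}$. Let
\[
C_{g,\alpha}f=\big(\langle f,\rho(\alpha\lambda)g\rangle\big)_{\lambda\in\Lambda},\qquad\text{so that}\quad S_{g,\alpha\Lambda}=C_{g,\alpha}^*C_{g,\alpha}.
\]
We use the standard bound
\begin{equation}\label{eq:bessel}
\|C_{g,\alpha}\|_{L^2\to\ell^2}\lesssim\varrho\,\|g\|_{(0)},\qquad\alpha_0\leq\alpha\leq1/\alpha_0 .
\end{equation}
For $g=\rho(z)\varphi$ it follows from Schur's test on the Gram matrix, and for general $g$ from $g=\int\langle g,\rho(z)\varphi\rangle\rho(z)\varphi\,dz$.

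\begin{lemma}\label{lem:gabor}
Let $g\in\cS(\rd)$, $\alpha,\alpha'\in[\alpha_0,1/\alpha_0]$ and $t=|\alpha^{-2}-(\alpha')^{-2}|$. Then
\begin{itemize}
\item[(i)] $|\sigma_\pm(S_{g,\alpha\Lambda})-\sigma_\pm(S_{g,\alpha'\Lambda})|\lesssim\varrho^2\,t\,\|g\|_{(0)}\|g\|_{(2)}$,
\item[(ii)] $|\sigma_\pm(S_{g,\alpha\Lambda})^{1/2}-\sigma_\pm(S_{g,\alpha'\Lambda})^{1/2}|\lesssim\varrho\,\big(\sqrt t\,\|g\|_{(1)}+t\,\|g\|_{(2)}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $g$, $\varrho$ and $t$ are nonzero. Let $w=\W_1(g,g)$ and, as in \cite[Section~4]{GRS1},
\[
G_h(z)=\sum_{\lambda\in\Lambda}w\Big(\frac{z-\lambda}{\sqrt h}\Big),\qquad\alpha_0^2\leq h\leq\alpha_0^{-2}.
\]
The operator $C_{g_1,\alpha}^*C_{g_2,\alpha}$ has the Weyl symbol $\sum_\lambda\W_1(g_1,g_2)(\cdot-\alpha\lambda)$. So for $h=\alpha^{-2}$ the operator $T_h$ is unitarily equivalent to $S_{g,\alpha\Lambda}$.

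The symbols $\Delta G_h$ and $\partial_hG_h$ have the same form as $G_h$, with $w$ replaced by $h^{-1}\Delta w$ and $-(2h)^{-1}z\cdot\nabla w$. By \eqref{eq:wigner}, differentiating $\W_1(g_1,g_2)$ or multiplying it by a coordinate gives a linear combination of $\W_1(Pg_1,g_2)$ and $\W_1(g_1,Pg_2)$, where $P$ is one of the operators $x_j,\partial_j$. Under the same unitary equivalence, $\Op_h(\Delta G_h)$ and $\Op_h(\partial_hG_h)$ are therefore linear combinations, with bounded coefficients, of operators
\[
C_{Pg,\alpha}^*C_{P'g,\alpha},\qquad C_{PP'g,\alpha}^*C_{g,\alpha},\qquad C_{g,\alpha}^*C_{PP'g,\alpha}.
\]
We have the standard estimates $\|Pg\|_{(0)}\lesssim\|g\|_{(1)}$ and $\|PP'g\|_{(0)}\lesssim\|g\|_{(2)}$. Also $\|g\|_{(1)}^2\leq\|g\|_{(0)}\|g\|_{(2)}$ by Cauchy--Schwarz. By \eqref{eq:bessel} the family is admissible, with $\beta\lesssim\varrho^2\|g\|_{(0)}\|g\|_{(2)}$. Now (i) follows from Theorem~\ref{thm:main}(i).

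The same decomposition gives, with $p=C\varrho\|g\|_{(1)}$ and $q=C\varrho\|g\|_{(2)}$,
\[
\Big|\Big\langle\Op_k\Big(\partial_kG_k\pm\frac1{8\pi}\Delta G_k\Big)f,f\Big\rangle\Big|\leq p^2\|f\|^2+2q\|f\|\langle T_kf,f\rangle^{1/2}.
\]
Fix $h=\alpha^{-2}$ and a unit vector $f\in\cS(\rd)$. As in Lemma~\ref{lem:duhamel}, let
\[
u(k)=\langle(T_k\otimes I)\Theta_{h,k}f,\Theta_{h,k}f\rangle\geq0,\qquad u(h)=\langle T_hf,f\rangle .
\]
Apply the last inequality to $\Theta_{h,k}f(\cdot,y)$ and integrate in $y$. By \eqref{eq:uprime} and Cauchy--Schwarz, $|u'|\leq p^2+2q\sqrt u$. With $t$ held fixed, the function $v=\sqrt{u+p^2t}$ therefore satisfies
\[
|v'|\leq\frac p{2\sqrt t}+q,\qquad0\leq v-\sqrt u\leq p\sqrt t .
\]
For $k=(\alpha')^{-2}$ we obtain $|\sqrt{u(k)}-\sqrt{u(h)}|\leq2p\sqrt t+qt$. Since $\sigma_-(T_k)\leq u(k)\leq\sigma_+(T_k)$, (ii) follows by optimizing over $f$ and exchanging $\alpha$ and $\alpha'$.
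\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gabor}]
Let $\alpha\neq\alpha'$ and $t=|\alpha^{-2}-(\alpha')^{-2}|\asymp|\alpha-\alpha'|$. The numbers $\sigma_\pm(S_{g,\alpha\Lambda})^{1/2}$ are the supremum and the infimum of $\|C_{g,\alpha}f\|$ over unit vectors $f$. By \eqref{eq:bessel} and \eqref{eq:splitg}, replacing $g$ by $g^t$ changes them by $O(\varrho\,t^{s/2}\|g\|_{(s)})$. It changes their squares by $O(\varrho^2t^{s/2}\|g\|_{(0)}\|g\|_{(s)})$. The same is true at $\alpha'$. Moreover, \eqref{eq:splitg} gives $\|g^t\|_{(0)}\lesssim\|g\|_{(0)}$ and
\[
t\|g^t\|_{(2)}\lesssim t^{s/2}\|g\|_{(s)}\quad(s\leq2),\qquad\sqrt t\,\|g^t\|_{(1)}\lesssim t^{s/2}\|g\|_{(s)}\quad(s\leq1).
\]
Lemma~\ref{lem:gabor} for $g^t$ now proves (i) and (ii).

It remains to show that the exponent is optimal. Let $N$ be a large even integer, $\eps=N^{-s}$ and $\Lambda=\{0,N\bu,N\bv\}$. Let $D$ be the set of the six nonzero differences of points of $\Lambda$, and put
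\[
g=\varphi+\eps\sum_{z\in D}\rho(z)\varphi .
\]
Then $\rel(\Lambda)=1$, $\|g\|_{(s)}\lesssim1$, and $\|g\|_2\to1$ as $N\to\infty$. Recall that $\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')$ and $\langle\rho(z)\varphi,\varphi\rangle=e^{-\pi|z|^2/2}$. For $z\in D$ and $1\leq\alpha^2\leq1+N^{-2}$ these give
\[
\langle\rho(\alpha z)g,g\rangle=2\eps\,e^{-\pi(\alpha-1)^2|z|^2/2}+O(\eps^2+e^{-N^2})=2\eps+o(\eps).
\]
So the Gram matrix of $\{\rho(\alpha\lambda)g\}_{\lambda\in\Lambda}$ has diagonal entries $\|g\|_2^2$ and off-diagonal entries $2\eps\,e^{\pi i\alpha^2[\lambda,\lambda']}+o(\eps)$. Its largest eigenvalue is $\sigma_+(S_{g,\alpha\Lambda})$.

For $\alpha=1$ all phases equal $1$, and the largest eigenvalue is $\|g\|_2^2+4\eps+o(\eps)$. For $\alpha^2=1+N^{-2}$ the phase of the pair $\{N\bu,N\bv\}$ is $-1$ and the others are $1$. The largest eigenvalue is then $\|g\|_2^2+2\eps+o(\eps)$. Thus both $\sigma_+$ and $\sigma_+^{1/2}$ change by an amount comparable to $N^{-s}\asymp|\alpha-1|^{s/2}$.
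\end{proof}

\end{document}
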